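\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}

\def\bA{\mathbb{A}}\def\bC{\mathbb{C}}\def\bD{\mathbb{D}}\def\bG{\mathbb{G}}
\def\bQ{\mathbb{Q}}\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}\def\cV{\mathcal{V}}
\def\fa{\mathfrak{a}}\def\fh{\mathfrak{h}}\def\ft{\mathfrak{t}}
\def\Hod{\mathrm{Hod}}\def\MHS{\mathrm{MHS}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
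\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}}

\title[A short proof of the linear Shafarevich conjecture]{A short proof of the linear Shafarevich conjecture for non-proper varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, Brunebarbe and Tsimerman proved that a normal complex algebraic space whose fundamental group has a linear representation with finite kernel admits a partial compactification with holomorphically convex universal cover. We give a short proof of this theorem. It uses no twistor modules, no Deligne--Hitchin space, no continuity of the non-abelian Hodge correspondence, no o-minimal geometry, and no earlier construction of Shafarevich morphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex space is holomorphically convex if it maps properly to a Stein space. Shafarevich asked whether universal covers of smooth projective varieties have this property. A counterexample has recently been announced \cite{OAI}, but the answer is positive for linear fundamental groups. This is due to Eyssidieux \cite{Ey} in the reductive case and to Eyssidieux--Katzarkov--Pantev--Ramachandran \cite{EKPR} in general.

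On non-proper varieties, Shafarevich morphisms of semisimple local systems were constructed in \cite{Br,DYK}. Holomorphic convexity was then established by Bakker--Brunebarbe--Tsimerman \cite{BBT}; see also the survey \cite{Ba}. Our purpose is to give a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{BBT}}]\label{main}
Let $X$ be a connected normal algebraic space such that $\pi_1(X)$ has a finite-dimensional complex representation with finite kernel. Then $X$ is an open substack of a connected normal Deligne--Mumford stack $\mathcal X$ such that $\pi_1(X)\to\pi_1(\mathcal X)$ is surjective with finite kernel and the universal cover of $\mathcal X$ is a holomorphically convex complex space. A finite \'etale cover of $\mathcal X$ is an algebraic space. Moreover, the universal cover of $X$ is Zariski open and dense in a holomorphically convex space.
\end{thm}

We deduce this from a statement about smooth varieties, in which the singularities survive only as a quotient of the fundamental group.

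\begin{setup}\label{setup}
Let $\bar X$ be a connected smooth projective variety, $D$ a simple normal crossing divisor, $X=\bar X\setminus D$ and $\pi=\pi_1(X,x)$. Fix finitely many morphisms $C_\nu\to X$, where each $C_\nu$ is a connected curve obtained from smooth projective curves by gluing finitely many points. Let $\Gamma$ be the quotient of $\pi$ by the normal subgroup generated by the $\pi_1(C_\nu)$, and let $\tilde X\to X$ be the cover with group $\Gamma$.
\end{setup}

A \emph{loop at infinity} is a small loop around $0$ in a holomorphic disk $\bD\to\bar X$ which meets $D$ exactly at $0$. This notion does not depend on $\bar X$.

\begin{thm}\label{smooth}
In Setup \ref{setup}, let $\rho\colon\Gamma\to\GL_r(\bC)$ send every loop at infinity to an element of infinite order. Then $\tilde X/N$ is holomorphically convex for some subgroup $N\subset\ker\rho$.
\end{thm}

The proof of Theorem \ref{main} in \cite{BBT} is the only one we know of. It passes through two further theorems, on the algebraicity of Shafarevich morphisms and on the covers attached to absolute Hodge subsets. We do not reprove these, and we use no result of \cite{BBT}. We do keep its general plan, which extends that of \cite{Ey,EKPR}. One reduces to unipotent local monodromy, maps $X$ to a variety $S$ using harmonic maps to buildings, and treats the fibers over $S$ with mixed period maps. The savings come from four places.

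\subsection{Variations of Hodge structure in every component}
One needs a variation of Hodge structure in each irreducible component of the representation variety, including the components which are not generically semisimple. In \cite{BBT} this takes mixed twistor modules, the Deligne--Hitchin space and a homeomorphism between the Dolbeault and Betti spaces. We show instead that the space of logarithmic $\lambda$-connections is formally a product at a system of Hodge bundles. The analogue for compact $X$ is due to Simpson \cite{S4}. Our proof is a d\'evissage with the universal variations of Hain \cite{Ha}.

\subsection{The Katzarkov--Zuo foliation at the boundary}
We prove that this foliation has algebraic leaves by the method of \cite{Ey}, with the theorem of Ax used as in \cite{BBT}. That the harmonic maps extend to the boundary was observed in \cite{BBT}, where it is developed into a theory of nearby cycles for pluriharmonic norms. We only carry two inequalities to the boundary. They point in opposite directions, and the maximum principle then produces a flat in the building.

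\subsection{Steinness in one step}
The earlier proofs first construct a Stein space for the semisimple part and then work over it. We use a criterion which asks for properness only locally over $S$. It is applied once, and the reductive case is never treated separately.

\subsection{Partial compactifications}
For singular $X$, the stack $\mathcal X$ is obtained in \cite{BBT} from the algebraicity of Shafarevich morphisms, which rests on a definable Stein factorization. We obtain it from a lemma on blow-ups.

\subsection{Outline}
Sections \ref{sec:hodge}, \ref{sec:KZ} and \ref{sec:stein} contain the first three ingredients. In Section \ref{sec:unip} we combine them for unipotent local monodromy. In Section \ref{sec:proofs} we deduce Theorems \ref{smooth} and \ref{main}.

\subsection{Notation}
Algebraic spaces are separated and of finite type over $\bC$. We abbreviate plurisubharmonic to psh. Until \S\ref{sec:blowup} we work in Setup \ref{setup}.

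Let $R_n\subset\Hom(\Gamma,\GL_n)$ be the reduced $\bQ$-scheme of representations with unipotent local monodromy. Let $\Gamma_n$ be the image of $\Gamma$ in $\GL_n(\cO(R_n))$, let $\cB_n$ be the $\bQ$-algebra spanned by $\Gamma_n$, and let $X_n\to X$ be the cover with group $\Gamma_n$. Adding a trivial summand gives surjections $\Gamma_{n+1}\to\Gamma_n$.

A \emph{variation} is an admissible graded-polarizable real variation of mixed Hodge structure on $X$ with unipotent local monodromy. A \emph{Hodge class} is a morphism from $\bR(0)$.

\section{Hodge theory of the representation variety}\label{sec:hodge}

In this section we prove that variations detect everything that $R_n$ detects.

\begin{thm}\label{hodge}
There is a tower of surjections of variations $\cdots\to P^{(2)}\to P^{(1)}$ whose monodromy representations are modules over $\cB_n\otimes\bR$, and whose annihilators in $\cB_n\otimes\bR$ have zero intersection.
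\end{thm}

\subsection{Background}
For a mixed Hodge structure $H$, put $\xi(H)=\sum_p\lambda^{-p}F^pH_\bC[\lambda]$. Deligne's bigrading $H_\bC=\bigoplus I^{p,q}$ is functorial and compatible with tensor products. So are the resulting action of $\bG_m^2$ and the isomorphism
\begin{equation}\label{split}
H_\bC[\lambda]\cong\xi(H),\qquad v\mapsto\lambda^{-p}v\quad(v\in I^{p,q}).
\end{equation}
We use the following facts about a variation $Q$.
\begin{enumerate}
\item[(H1)] The Hodge filtration extends to a filtration of the Deligne extension $\bar Q$ by subbundles. The bundle $\xi(Q)=\sum\lambda^{-p}F^p\bar Q[\lambda]$ on $\bar X\times\bA^1$ carries the logarithmic $\lambda$-connection $\lambda\nabla$, and $\xi$ is an exact tensor functor. Each fiber of $\bar Q$ carries a functorial (limit) mixed Hodge structure with Hodge filtration $F$, for which the residues have type $(-1,-1)$ \cite{Ka}.
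\item[(H2)] The groups $H^i(X,Q)$ carry functorial mixed Hodge structures, and the $i$th hypercohomology of the logarithmic de Rham complex of $\xi(Q)$ is $\xi(H^i(X,Q))$ \cite{Sa}. These modules are free over $\bC[\lambda]$, so they commute with base change.
\item[(H3)] Extensions of variations fit in an exact sequence (\cite{Sa}; see \cite[\S4]{DE})
\[0\to\Ext^1_\MHS(\bR,H^0(X,Q))\to\Ext^1(\bR,Q)\to\Hom_\MHS(\bR,H^1(X,Q))\to0.\]
\end{enumerate}

Semistable logarithmic $\lambda$-connections of rank $n$ with vanishing rational Chern classes, framed at $x$, are represented by a quasiprojective scheme $R_\Hod\to\bA^1$ \cite[Theorem 4.10]{S3}. The group $\bG_m\times\GL_n$ acts on it. Deligne extensions of local systems with unipotent local monodromy give points over $\lambda=1$.
\begin{enumerate}
\item[(H4)] The orbit closure of such a point contains a point over $\lambda=0$ whose Higgs bundle is a direct summand of $\xi(V)/\lambda$, for a pure variation $V$ of weight zero.
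\end{enumerate}
Indeed, the connection has a Griffiths transverse filtration with slope semistable graded Higgs sheaf (\cite{S5}, \cite[Theorem 5.5]{L1}). This sheaf and its Jordan--H\"older factors are locally free with vanishing Chern classes \cite[\S2 and Theorem 4.3]{L2}. The orbit closure therefore contains the direct sum of the factors. This sum is fixed by $\bG_m$, so it is the graded Deligne extension of a polarized complex variation $V_0$ with unipotent local monodromy \cite[Chapters 9 and 10]{M1}. Take $V_\bC=V_0\oplus\bar V_0$.

\subsection{Universal extensions}
Let $V$ be a pure variation of weight zero. Its monodromy is semisimple. Let $J\subset\bR[\pi]$ be its annihilator, and consider the finite-dimensional algebras $A_k=\bR[\pi]/J^k$. The next lemma is a form of Hain's theorem \cite{Ha}, proved by the method of \cite{DE}.

\begin{lem}\label{hain}
There are variations $P_k$, surjections $P_{k+1}\to P_k$, and compatible Hodge classes $1\in P_{k,x}$ such that $a\mapsto a\cdot1$ identifies $A_k$ with $P_{k,x}$. The maps $\Ext^1_\pi(P_k,V)\to\Ext^1_\pi(P_{k+1},V)$ are zero.
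\end{lem}
\begin{proof}
Let $B=\End_\pi(V)$. By the double centralizer theorem we may take $P_1=\Hom_B(V_x,V)$, with $1$ the identity. Suppose $P_k$ is constructed, and put $K=J^k/J^{k+1}$. The sequence $0\to J^k\to\bR[\pi]\to A_k\to0$ gives
\[\Ext^1_\pi(P_k,V)=\Hom_\pi(J^k,V)=\Hom_\pi(K,V),\]
which proves the last assertion. It also gives $K=\Hom_B(\Ext^1_\pi(P_k,V),V)$, so $K$ is a variation. The class of $A_{k+1}$ in $\Ext^1_\pi(P_k,K)=\End_B(\Ext^1_\pi(P_k,V))$ is the identity, which is a Hodge class. By (H3), $A_{k+1}$ underlies an extension of variations $P_{k+1}$.

We are free to change this extension by an element of $\Ext^1_\MHS(\bR,\Hom_\pi(P_k,K))$. Evaluation at $1$ identifies this group with $\Ext^1_\MHS(\bR,K_x)$, which contains the obstruction to lifting $1$ to a Hodge class. We can therefore make the obstruction vanish. Any lift of $1$ is a unit of $A_{k+1}$, hence a free generator.
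\end{proof}

It follows that $A_k=\End_\pi(P_k)^{\mathrm{op}}$ is an algebra in mixed Hodge structures, acting on the variation $P_k$ from the right. Put $A=\varprojlim A_{k,\bC}$ and $\cP_k=\xi(P_k)$. By \eqref{split}, $A_{k,\bC}[\lambda]$ acts on $\cP_k$. Applying \eqref{split} to the fibers of $\bar P_k$ shows that $\cP_k$ is locally free of rank one over $\cO_{\bar X\times\bA^1}\otimes A_{k,\bC}$. Thus
\[N\mapsto\cP\otimes N:=\cP_k\otimes_{A_{k,\bC}[\lambda]}N\]
is an exact functor from $A[\lambda]$-modules killed by some $J^k$ to $\lambda$-connections.

\subsection{The formal product structure}
Consider the points of $R_\Hod$ where $\lambda\ne0$, the residues are nilpotent, and the monodromy factors through $\Gamma$. They form a closed subset of $\{\lambda\neq0\}$, since the last condition asks for $n$ independent flat sections on each $C_\nu$. Let $G$ be its closure in $R_\Hod$.

\begin{prop}\label{product}
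Let $e\in R_\Hod$ be a point over $\lambda=0$ whose Higgs bundle is a direct summand of $E=\xi(V)/\lambda$. There is a framed $A_{1,\bC}$-module $N_0$ such that $N\mapsto\cP\otimes N$ identifies the formal germ of $\Hom(\pi,\GL_n)\times\bA^1$ at $(N_0,0)$ with that of $R_\Hod$ at $e$. It identifies the germ of $R_n\times\bA^1$ with that of $G$.
\end{prop}
\begin{proof}
Let $\cC$ be the category of coherent sheaves with logarithmic $\lambda$-connection on $\bar X\times\bA^1$ which are iterated extensions of direct summands of $E$. For $M\in\cC$, let $h^i(M)$ be the direct limit over $k$ of the $i$th de Rham hypercohomology of $\cP_k^\vee\otimes M$. Thus $h^0(M)=\varinjlim\Hom(\cP_k,M)$. By (H2) and Lemma \ref{hain}, $h^1(E)=0$ and evaluation at $1$ is an isomorphism $h^0(E)\to E_x$. These two properties pass to summands and to extensions, so they hold on $\cC$.

Hence $M_x=h^0(M)$ is functorially an $A[\lambda]$-module, and there is a natural map $\cP\otimes M_x\to M$. Both sides are exact in $M$. The map is an isomorphism for $M=E$, because $P_1\otimes_{A_1}V_x=V$, and so it is an isomorphism for all $M$. Conversely, let $N$ be a finite-dimensional module on which $J$ and $\lambda$ are nilpotent. Then $\cP\otimes N$ lies in $\cC$, and its fiber at $x$ is the module $N$.

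Let $N_0$ be the fiber of $e$ at $x$. Every deformation of $e$ over a local artinian $\bC[[\lambda]]$-algebra $T$ lies in $\cC$. Framed deformations therefore correspond to homomorphisms $\pi\to\GL_n(T)$ lifting $N_0$. This is the first assertion.

The second assertion compares two reduced germs with no component in $\{\lambda=0\}$. We may test it on arcs $(N,\lambda(t))$ over $\bC[[t]]$ with $\lambda(t)\ne0$. Let $M$ be the corresponding $\lambda$-connection. Fix $y\in D$. Under \eqref{split}, the residue of $\lambda\nabla$ on the fiber of $\cP_k$ at $y$ is the constant operator given by the residue of $\nabla$, since the latter has type $(-1,-1)$. So $M$ has nilpotent residues if and only if $N$ has unipotent local monodromy.

Next let $C=C_\nu$. For any variation $Q$ and $\bC[\lambda]$-module $T$, the flat sections of $\xi(Q)\otimes T$ over $C$ are $\xi(H^0(C,Q))\otimes T$. On the normalization of $C$ this is (H2), and the gluing conditions are morphisms of mixed Hodge structures, hence constant under \eqref{split}. Take $Q=P_k^\vee$, let $T$ be the dual of $N/t^m$, keep the $A$-linear sections, and pass to the limit over $m$. We find that the flat linear forms on $M|_C$ are
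\[\Hom_{\bC[[t]]}(H_0(C,N),\bC[[t]]).\]
This module has rank $n$ if and only if $\pi_1(C)$ acts trivially on $N$. Thus the arc lies in $G$ exactly when $N$ lies in $R_n$.
\end{proof}

\subsection{Proof of Theorem \ref{hodge}}
We first show that each irreducible component of $R_{n,\bC}$ contains an $A_{1,\bC}$-module, for a suitable $V$. Choose a point lying on this component only. Its Deligne extension lies on some irreducible component $\Sigma$ of $G$. Since $\Sigma$ is closed and stable under $\bG_m\times\GL_n$, it contains a point $e$ as in (H4). By Proposition \ref{product}, every formal branch of $G$ at $e$ contains the formal line $\{N_0\}\times\bA^1$. So $\Sigma$ contains the whole algebraic family $\cP\otimes N_0[\lambda]$, whose value at $\lambda=1$ is the Deligne extension of $N_0$. The fiber $\Sigma_1$ over $\lambda=1$ is irreducible, because $\Sigma\cap\{\lambda\ne0\}\cong\Sigma_1\times\bG_m$. Monodromy maps $\Sigma_1$ holomorphically into $R_n(\bC)$, hence into the chosen component. That component therefore contains $N_0$.

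Taking a direct sum, we fix one $V$ which serves for all components. Let $\fa\subset A$ be the common kernel of all continuous homomorphisms $A\to M_n(\bC[[t]])$ which restrict to $\bC[[t]]$-points of $R_n$. This is a closed two-sided ideal, stable under complex conjugation. The conditions for a module $N$ to be such a point are:
\begin{enumerate}
\item the residues are nilpotent on $\varprojlim\bar P_{k,y}\otimes_AN$, for $y\in D$;
\item the map $\varprojlim P_{k,y}\otimes_AN\to\varprojlim H_0(C_\nu,P_k)\otimes_AN$ is bijective, for $y\in C_\nu$.
\end{enumerate}
Both are preserved when $N$ is twisted by the action of $\bG_m^2$ on $A$, since this torus rescales the residues and commutes with morphisms of mixed Hodge structures. So the image of $\fa$ in $A_{k,\bC}$ is real and bigraded. It therefore comes from a sub-mixed Hodge structure $\fa_k\subset A_k$, and $P^{(k)}=P_k/P_k\fa_k$ is a variation.

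An element of $\bR[\pi]$ kills every $P^{(k)}$ if and only if its image in $A$ lies in $\fa$. The arcs defining $\fa$ are Zariski dense in $R_{n,\bC}$, because they include all arcs through one point of each component. Hence this happens if and only if the element vanishes in $\cB_n\otimes\bR$.\qed

\section{Leaves of the Katzarkov--Zuo foliation}\label{sec:KZ}

The non-archimedean places enter the proof only through the following result.

\begin{thm}\label{KZ}
There are a morphism $s\colon\bar X\to S$ with connected fibers onto a normal projective variety, and a continuous psh function $\psi\ge0$ on some $X_n$, such that each $z\in S$ has a connected neighborhood $B$ with the following properties.
\begin{enumerate}
\item There is a continuous function $\nu_z\ge0$ on $B$, vanishing only at $z$, such that $\psi-\nu_z\circ s$ is psh over $B$.
\item The image of $\pi_1(X\cap s^{-1}B)$ lies in a finitely generated subgroup $H\subset\Gamma$ whose elements have algebraic integers as eigenvalues in every representation in $\bigcup_mR_m(\bar\bQ)$.
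\end{enumerate}
\end{thm}

\subsection{Harmonic maps to buildings}
Let $\Delta$ denote the building of norms on $\bQ_p^m$. It is a complete CAT(0) space whose apartments are copies of $\bR^m$.

\begin{thm}[\cite{GS,BDDM,DM}]\label{building}
Let $p$ be a prime. Every semisimple representation of $\Gamma$ over $\bQ$ with unipotent local monodromy is a summand of some $\tau\in R_m(\bQ)$ for which the following exist: a continuous $\tau$-equivariant map $u\colon\tilde X\to\Delta$, a normal finite Galois cover $\kappa\colon\hat X\to\bar X$, and a Galois-invariant multiset of sections $\alpha_1,\dots,\alpha_m$ of $\kappa^*\Omega^1_{\bar X}(\log D)$. They satisfy:
\begin{enumerate}
\item outside the preimage of a proper algebraic subset, $u$ locally takes values in an apartment, and $du=(\re\alpha_1,\dots,\re\alpha_m)$;
\item the coefficient of $dz_j/z_j$ in $\alpha_k$ vanishes over the component $\{z_j=0\}$ of $D$.
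\end{enumerate}
\end{thm}

This is \cite[Theorems A and C]{DM}, with the following adjustments. Unipotent elements have translation length zero, so logarithmic energy growth means finite energy on punctured disks, which is (2). Unipotent elements also lie in the identity component of the algebraic monodromy group, so this group becomes connected on an \'etale cover of $\bar X$. We apply \cite{DM} on that cover and embed the building in that of the general linear group \cite{Lv}. We then take the product of the translates of the resulting map, and let $\tau$ be the induced representation.

On an equivariant log resolution of $\hat X$, the $\alpha_k$ are holomorphic by (2). Their restriction to a curve lying over a stratum of $(\bar X,D)$ is obtained by deleting the terms $dz_j/z_j$ for which $z_j$ vanishes on the stratum. In particular they vanish on the curves contracted in $\hat X$. Let $A$ be the quotient of the Albanese variety of the resolution by the largest abelian subvariety on which all $\alpha_k$ vanish. No algebraic curve in $A$ is annihilated by all $\alpha_k$. So the map to $A$ factors through $\hat X$, and gives a morphism $a\colon\bar X\to A/W$, where $W$ is the Galois group.

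Fix such data for each semisimple representation and each prime, and index them by a countable set. By noetherianity on $\bar X\times\bar X$, finitely many of the $a_i$ have the same common fibers as all of them. Let $s\colon\bar X\to S$ be the Stein factorization of their product. Every $a_i$ then factors through $S$.

Let $I$ be a finite set of indices. An irreducible variety or germ mapping to $S$ has a finite cover which lifts to $A_I=\prod_{i\in I}A_i$. We call the pullbacks of the $\alpha_{i,k}$ its \emph{$I$-forms}, and we call it \emph{$I$-null} if they vanish. By construction, no algebraic curve in $S$ is $I$-null for all $I$.

\subsection{Extension to the boundary}
Let $X^{\log}\to\bar X$ be the real oriented blow-up along the components of $D$. Its fibers are compact tori, and $X\subset X^{\log}$ is a homotopy equivalence. Let $\tilde X^{\log}$ be the corresponding $\Gamma$-cover. Put $q=\sum_k(\re\alpha_k)^2$, a continuous quadratic form on the logarithmic tangent bundle of $\bar X$. By (2) it induces a quadratic form on the tangent bundle of each stratum.

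\begin{lem}\label{extend}
The map $u$ extends continuously to $\tilde X^{\log}$, and is locally constant on the fibers over $\bar X$. Let $\delta$ be a holomorphic disk in a stratum, and let $\ell\colon\bD\to\bR^m$ be harmonic with $\delta^*q=|d\ell|^2$. Then for each branch of $u\circ\delta$:
\begin{enumerate}
\item $d(u\circ\delta,o)^2-|\ell|^2$ is subharmonic for every $o\in\Delta$;
\item the image of a smooth path under $u\circ\delta$ is no longer than its image under $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficients of $dz_j/z_j$ in the $\alpha_k$ are the roots of a monic polynomial whose other coefficients are divisible by $z_j$. So they are $O(|z_j|^{1/m})$. Hence $u$ is Lipschitz in the coordinates $|z_j|^{1/m}$ and $\arg z_j$, and its speed in the direction of $\arg z_j$ tends to zero with $z_j$. This proves the first sentence.

The Laplacian of $|\ell|^2$ is twice the trace of $\delta^*q$, so (1) and (2) can be stated in terms of $\delta^*q$ alone. Where $u$ maps to an apartment, (2) is clear. There (1) holds because $d(\cdot,o)^2-|\cdot|^2$ is convex on the apartment, by the CAT(0) inequality. By continuity, both hold on every disk in $X$ not contained in the exceptional set of Theorem \ref{building}. Any disk in a stratum is locally a limit of such disks: add small generic constants to its coordinates. Both $u\circ\delta$ and $\delta^*q$ converge uniformly in this limit.
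\end{proof}

\subsection{A Lefschetz lemma}
The following is a version of the Lefschetz theorems of Simpson \cite{S2} and Eyssidieux \cite{Ey}.

\begin{lem}\label{lefschetz}
Let $Z$ be an irreducible normal projective variety. Let $E$ be a space of one-forms pulled back from an abelian variety, of dimension and generic rank $r<\dim Z$. Suppose that no proper algebraic subset of $Z$ contains a curve germ on which $E$ vanishes. Let $Z^\circ$ be a smooth dense Zariski open subset on which $E$ has rank $r$, and let $g\colon\tilde Z^\circ\to E^\vee=\bC^r$ be the integration map on its universal cover. Then $g$ is surjective, and almost all of its fibers are connected.
\end{lem}
\begin{proof}
Near any $z\in Z$ the forms have a primitive, also denoted $g$. Its fiber through $z$ is a curve, since a larger fiber would meet a hypersurface in a curve. This curve meets $Z\setminus Z^\circ$ at most in $z$. So there are a function $w$ and arbitrarily small connected neighborhoods $U$ of $z$ such that $(g,w)\colon U\to B\times\bD$ is finite and surjective, with $B$ a ball. By Weierstrass preparation we may assume that the branch locus and the image of $U\setminus Z^\circ$ lie in a hypersurface $\Theta\subset B\times\frac12\bD$ which is finite over $B$. Let $\Xi\subset B$ be the discriminant of $\Theta$.

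By normality $U\cap Z^\circ$ is connected. Call a connected component of its preimage in $\tilde Z^\circ$ a \emph{chart}; we identify its image under $g$ with $B$ by a translation. A chart has a section over $B$, lying over $B\times\{3/4\}$. Removing the preimages of $\Theta$ and $\Xi$ leaves a connected fiber bundle over $B\setminus\Xi$ with a section, and such a bundle has connected fibers. So the fibers of the chart over $B\setminus\Xi$ are connected.

Cover $Z$ by finitely many sets $U$, and call the resulting charts large. Call $c\in\bC^r$ \emph{good} if it avoids the discriminants of these countably many charts. Choose a second finite cover, giving small charts, so fine that any chain of three small charts lies in a large one. By compactness there is $\epsilon>0$ such that each $y\in\tilde Z^\circ$ lies in a small chart whose image contains the ball of radius $\epsilon$ about $g(y)$. In particular $g$ is surjective.

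Let $c,c'$ be good with $|c-c'|<\epsilon$. Each $y\in g^{-1}(c)$ shares a small chart with some $y'\in g^{-1}(c')$. The condition on chains shows that the component of $y'$ in $g^{-1}(c')$ is independent of choices and locally constant in $y$. It also shows that the resulting maps $\pi_0(g^{-1}(c))\to\pi_0(g^{-1}(c'))$ compose correctly within any ball of radius $\epsilon/2$. These sets are therefore the fibers over good points of a covering space of $\bC^r$, and $g$ lifts continuously to that space. The covering is trivial and the lift meets every sheet. Since $\tilde Z^\circ$ is connected, there is only one sheet.
\end{proof}

\subsection{Integrability}
We need two theorems on a smooth projective variety $Z$. The first is Ax's theorem, applied in the Albanese variety.

\begin{thm}[{\cite[Theorem 1]{Ax}}]\label{ax}
If a space $E$ of holomorphic one-forms vanishes on a Zariski dense irreducible analytic germ $L\subset Z$, then $\dim E\le\dim Z-\dim L$.
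\end{thm}

\begin{thm}[{\cite[Theorem 3.1(c) and \S6]{S1}}]\label{simpson}
Let $\Xi$ be a set of flat line bundles on $Z$. Suppose that for each $\sigma\in\operatorname{Aut}(\bC)$, the conjugate set is constructible in the de Rham moduli space of $Z^\sigma$, and its monodromies form a $\bar\bQ$-constructible subset of $H^1(Z^\sigma,\bC^*)$. Then the closure of $\Xi$ in $H^1(Z,\bC^*)$ is a finite union of torsion translates of subtori $T$, and each $X_*(T)_\bQ\subset H^1(Z,\bQ)$ is a Hodge substructure.
\end{thm}

\begin{prop}\label{integrable}
There is a finite set $I$ such that $S$ contains no $I$-null curve germ.
\end{prop}
\begin{proof}
Suppose not. Let $Z\subset S$ be a minimal algebraic subset which contains an $I$-null curve germ for every finite $I$. It is irreducible.

\step{1}{Reduction to Lemma \ref{lefschetz}.}
Let $r$ be the largest generic rank of the $I$-forms of $Z$, as $I$ varies. If $r=\dim Z$, then for large $I$ the null curves lie in a proper algebraic subset, against minimality. So $r<\dim Z$. The leaf through a very general point has codimension $r$ and is $I$-null for all $I$. By minimality it is Zariski dense. Theorem \ref{ax}, on a resolution of a finite cover, shows that the $I$-forms span a space of dimension at most $r$.

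We may therefore replace $Z$ by a normal finite cover on which the forms of all indices are single-valued and span one space $E$ of dimension $r$. By minimality, Lemma \ref{lefschetz} applies. After enlarging the cover, $Z\to S$ lifts to a rational map $f$ to $\bar X$. Choose $Z^\circ$ so that $f$ is a morphism from $Z^\circ$ to a single stratum. Let $Z_1$ be a smooth projective compactification of $Z^\circ$ which maps to $Z$ and to $\bar X$.

Let $\Pi$ be the fundamental group of the torus bundle $Z^\circ\times_{\bar X}X^{\log}$. It maps to $\Gamma$, and onto $\pi_1(Z_1)$. The kernel of the second map is normally generated by loops lying over small polydisks in $\bar X$. These act unipotently in every $\tau\in R_m(\bC)$. So every one-dimensional subrepresentation of $\tau|_\Pi$ is a character of $\pi_1(Z_1)$.

\step{2}{Each harmonic map sends $\tilde Z^\circ$ onto a flat.}
Fix any index. Its forms lie in $E$, so their real parts define a real linear map $\ell\colon E^\vee\to\bR^m$. By Lemma \ref{extend}, $u$ induces a $\Pi$-equivariant map $\tilde Z^\circ\to\Delta$ which is locally constant on the fibers of $g$. Since $g$ is a submersion, Lemma \ref{lefschetz} and continuity show that this map is $\bar u\circ g$ for a continuous $\bar u\colon E^\vee\to\Delta$.

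For $c\in E^\vee$, consider the function
\[w\longmapsto d(\bar u(c+w),\bar u(c))^2-|\ell(w)|^2.\]
Apply Lemma \ref{extend} along local sections of $g$. By (1) this function is psh, and by (2) it is nonpositive. It vanishes at $w=0$, so it vanishes identically. Thus $\bar u(E^\vee)$ is a flat isometric to $\ell(E^\vee)$, and $\gamma\in\Pi$ acts on it as translation by $\ell(\gamma):=\re\int_\gamma\alpha$.

\step{3}{Valuations of characters.}
Let $\Xi_m$ be the set of characters of $\pi_1(Z_1)$ which occur as subrepresentations of $\tau|_\Pi$ for some $\tau\in R_m(\bC)$. It is constructible over $\bQ$. Let $\fh\subset H^1(Z_1,\bQ)$ be the span of the classes $v\circ\chi$, where $\chi\in\bigcup_m\Xi_m(\bar\bQ)$ and $v$ is a non-archimedean valuation of $\bar\bQ$. We claim that $\fh_\bR$ is spanned by the classes $\re\alpha_{i,k}$.

Let $\chi\in\Xi_m(\bar\bQ)$, and let $v$ lie over $p$. The character $\chi$ occurs in a point of $R_m(\bar\bQ)$. Restricting scalars and semisimplifying, we find an index with prime $p$ such that $\chi(\gamma)$ is always an eigenvalue of $\tau(\gamma)$. Valuations of eigenvalues are bounded by displacements in the building. Step 2 therefore gives $|v(\chi(\gamma))|\le C|\ell(\gamma)|$ for a constant $C$. So $v\circ\chi$ is a real combination of the $\re\alpha_k$.

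Conversely, fix an index and a unit vector $b\in\ell(E^\vee)$. The group $\Pi$ fixes the endpoint of the ray in direction $b$, and its Busemann character is $\pm\langle b,\ell(\gamma)\rangle$. A point at infinity of $\Delta$ is a weighted flag in $\bQ_p^m$. Its Busemann character is a real combination of the valuations of the determinants of the members of the flag. These determinants take algebraic values and occur in exterior powers of $\tau$. So $\langle b,\ell\rangle\in\fh_\bR$, which proves the claim.

\step{4}{End of the proof.}
A flat line bundle $L$ on $Z_1$ lies in $\Xi_m$ if and only if there is a nonzero map $L\to f^*\cV$ of the following kind. The bundle $\cV$ is a logarithmic connection of rank $m$ with nilpotent residues, trivial on the $C_\nu$. Over $Z^\circ$, the map is killed by the residues along the stratum and is horizontal. (A single-valued horizontal map extends over $Z_1$ because the residues are nilpotent.) The $\cV$ form an algebraic family of finite type, and this description is compatible with $\operatorname{Aut}(\bC)$. So Theorem \ref{simpson} applies to $\Xi_m$.

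On a torsion translate of a torus $T$, the $\bar\bQ$-points with any prescribed valuation in $X_*(T)_\bQ$ are Zariski dense. Hence $\fh$ is the sum of the spaces $X_*(T)_\bQ$ which occur, and it is a Hodge substructure. By Step 3, $\fh^{1,0}=E$. So $E$ is pulled back under a morphism from $Z_1$ to an abelian variety of dimension $r<\dim Z$. A general fiber of this morphism gives an algebraic curve in $S$ which is $I$-null for all $I$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{KZ}}
Take $I$ as in Proposition \ref{integrable}, choose points $o_i$ in the buildings, and put $\psi=2\sum_{i\in I}d(u_i,o_i)^2$. This function is psh and descends to $X_n$ for large $n$.

Given $z\in S$, lift its image to a point of $A_I$, and let $g_{i,k}$ be the local primitives of the $\alpha_{i,k}$ vanishing there. The function $\sum|g_{i,k}|^2$ is invariant under the stabilizer of that point, so it defines a continuous function $\nu_z$ near $z$. Its zero set is analytic and contains no curve, so $z$ is an isolated zero. Since $|g|^2-2(\re g)^2$ is pluriharmonic for holomorphic $g$, Lemma \ref{extend}(1) gives (1).

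Let $F\subset X^{\log}$ be the preimage of $z$. It is compact, connected and semianalytic, so it is a retract by deformation of a neighborhood. This neighborhood contains the preimage of a small $B$. We take for $H$ the image of $\pi_1(F)$. For any index, the form $q$ vanishes along the intersection of $s^{-1}(z)$ with each stratum. By Lemma \ref{extend}, $u$ takes countably many values over $F$. It is therefore constant on each connected component of the preimage of $F$, and $H$ fixes a point of $\Delta$. Thus the eigenvalues of elements of $H$ in any semisimple point of $R_m(\bQ)$ are integral at every prime. Restriction of scalars and semisimplification give (2).\qed

\section{A Stein criterion}\label{sec:stein}

The criterion below glues local exhaustions by taking maxima, and absorbs the error with a psh function bounded from below. Both ideas are known; compare \cite{Ste} and \cite[\S4]{Ey}.

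\begin{prop}\label{stein}
Let $s\colon Y\to S$ be a continuous map from a reduced complex space to a compact metric space. Let $\varphi,\psi\ge0$ be continuous psh functions on $Y$. Assume:
\begin{enumerate}
\item each $z\in S$ has a neighborhood $B$ and a continuous $\nu_z\ge0$ on $B$, vanishing only at $z$, such that $\psi-\nu_z\circ s$ is psh over $B$ and $(s,\varphi)\colon\Omega\to B\times\bR$ is proper for every component $\Omega$ of $s^{-1}B$;
\item near each $y\in Y$ there is a continuous $\nu\ge0$, vanishing only at $y$, such that $\varphi+\psi-\nu$ is psh.
\end{enumerate}
Then $Y$ is Stein.
\end{prop}
\begin{proof}
Given $y$, let $w$ be a local embedding of $Y$ in affine space. For small $\epsilon>0$, the function $b=\max(\epsilon(1+|w|^2)-\nu,0)$ has compact support near $y$ and is at most $1$. Then $\varphi+\psi+b$ is psh on $Y$ and strictly psh near $y$. A countable convex combination of such functions is a continuous strictly psh function $\theta\ge0$.

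Choose finitely many points $z_i$, with neighborhoods $B_i'\Subset B_i$ and constants $\delta_i>0$, such that $\nu_{z_i}>2\delta_i$ on $\partial B_i'$ and the sets $B'_i\cap\{\nu_{z_i}<\delta_i\}$ cover $S$. Fix $c$ and put $Y_c=\{\varphi<c\}$. Consider the sets
\[U=\Omega\cap s^{-1}B_i'\cap Y_c,\]
where $\Omega$ is a component of $s^{-1}B_i$. They are relatively compact in $Y$, they are locally finite in $Y$, and they cover $Y_c$. So their intersection graph is countable and locally finite. Choose a proper function $d\ge0$ on its vertices which changes by at most $1$ along each edge. Define
\[r(y)=\max_{U\ni y}\big(d(U)+1-\nu_{z_i}(s(y))/\delta_i\big),\qquad y\in Y_c,\]
where $i$ is the index of $U$.

Every $y$ lies in some $U'$ whose term exceeds $d(U')$. If $y\in\partial U$, then the term of $U$ is less than $d(U)-1\le d(U')$ near $y$. Hence $r$ is continuous and positive, and $r+C\psi$ is psh for $C=\max\delta_i^{-1}$. Each sublevel set of $r$ lies in finitely many of the $U$. So
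\[r+C\psi+\theta+(c-\varphi)^{-1}\]
is a continuous strictly psh exhaustion of $Y_c$. By Narasimhan \cite{Na}, $Y_c$ is Stein, and as a sublevel set of a psh function it is Runge in $Y_{c+1}$. An increasing union of Stein spaces, each Runge in the next, is Stein \cite{St}.
\end{proof}

\section{The case of unipotent local monodromy}\label{sec:unip}

We now combine the three preceding sections.

\begin{thm}\label{unip}
Suppose every loop at infinity is nontrivial in some $\Gamma_n$. Then $X_n$ is holomorphically convex for all large $n$. Moreover, for all large $n$, the fundamental group of each compact connected analytic subset of $X_n$ has finite image in every $\Gamma_m$.
\end{thm}

\subsection{Period domains and harmonic metrics}
Let $\cD$ be the period domain of a graded-polarized real mixed Hodge structure. Let $G_\bR$ be the group of real automorphisms preserving $W$ and the graded polarizations. Deligne's bigrading and the polarizations give a hermitian metric which depends continuously and equivariantly on $F\in\cD$. So $G_\bR$ acts properly on $\cD$.

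\begin{lem}\label{exhaust}
There are a continuous exhaustion $\varphi_0\ge0$ and a K\"ahler form $\omega$ on $\cD$ such that $dd^c(\varphi_0\circ\Phi)\ge\Phi^*\omega$ for every period map $\Phi$.
\end{lem}
\begin{proof}
Let $e$ generate the line $\bigotimes_p\det F^p$ in the Pl\"ucker embedding of the flag variety, and let $\|e\|$ be its length in a fixed norm. This line is canonically $\bigotimes_{p,w}\det F^p\gr^W_w$. Let $|e|$ be the Hodge length of $e$ there, and put $\varphi_0=\log(\|e\|^2/|e|^2)$ up to a constant. Along a period map, $-\log|e|^2$ is psh by Griffiths' curvature formula \cite{Gr}. This gives the inequality, with $\omega$ the Fubini--Study form.

The number $|e|^2$ is the absolute value of a fixed hermitian form, evaluated on the leading component of $e$ for $W$. So $|e|^2/\|e\|^2$ extends continuously to the closure of $\cD$ in the flag variety. At a boundary point, either some $\dim(F^p\cap W_w)$ jumps, or the polarization degenerates on some $F^p\gr_w^W$. In both cases the extension vanishes. So $\varphi_0$ is an exhaustion.
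\end{proof}

For $F\in\cD$, let $Y_F$ act by $p+q$ on $I^{p,q}$. Then $Y_F-\bar Y_F\in W_{-2}\End$. Let $\eta(F)$ be the $(-1,-1)$-component of $(Y_F-\bar Y_F)/4i$ in $\gr^W_{-2}\End$. This is the leading term of Deligne's operator $\delta$ \cite[\S2]{CKS}. Its Hodge norm is a continuous $G_\bR$-invariant function on $\cD$.

\begin{lem}\label{eta}
If $N\in W_{-2}\End$ is real, then $\eta(e^{iN}F)=\eta(F)+N^{-1,-1}$.
\end{lem}
\begin{proof}
The operators $Y_{e^{iN}F}$ and $e^{iN}Y_Fe^{-iN}$ are gradings of $W$ which preserve $e^{iN}F$. So their difference lies in $F^0W_{-1}\End$. Its class in $\gr^W_{-1}$ is real, hence zero. Its class in $\gr^W_{-2}$ lies in $F^0$, so neither this class nor its conjugate has a $(-1,-1)$-component. Finally, $e^{iN}Y_Fe^{-iN}\equiv Y_F+2iN$ modulo $W_{-3}$.
\end{proof}

We also use the following results of Mochizuki \cite{M2}, which extend work of Corlette, Simpson and Jost--Zuo. A semisimple complex local system on a smooth quasiprojective variety has a tame purely imaginary pluriharmonic metric, unique up to flat automorphisms. Hodge metrics are of this kind. Both semisimplicity and such metrics are preserved by algebraic pullback. If the local monodromy is unipotent, then the associated pluriharmonic map to the symmetric space is Lipschitz for the Poincar\'e metric near the boundary.

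\subsection{Proof of Theorem \ref{unip}}
Near a point of $D$ the local fundamental group is $\bZ^k$. Its kernel in $\Gamma_n$ is saturated and decreases with $n$, so it stabilizes. There are finitely many strata. Thus for large $n$ every loop at infinity is nontrivial in $\Gamma_n$, and the function $\psi$ of Theorem \ref{KZ} is defined on $X_n$. Fix such an $n$. Cover $S$ by finitely many neighborhoods $B$ as in that theorem, with groups $H$.

\step{1}{A variation with discrete monodromy over each $B$.}
Let $h\in H$. The coefficients of its characteristic polynomial are regular functions on $R_n$ whose values at $\bar\bQ$-points are algebraic integers. So they are constant on each geometric component, and the image of $h$ in $\cB_n$ is integral over $\bZ$. Shirshov's theorem \cite[\S4.2]{Ro} says that a finitely generated ring which satisfies a polynomial identity, and in which all monomials in the generators are integral over $\bZ$, is a finite $\bZ$-module. Hence the $\bZ$-span $\Lambda$ of $H$ in $\cB_n$ is a lattice.

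By Theorem \ref{hodge}, there is a variation $P=P^{(k)}$ on which each of the finitely many algebras $\Lambda_\bR$ acts faithfully. The image of $H$ in $\Gamma_n$ then embeds discretely in $\GL(P_x)$. Choose graded polarizations, and let $\Phi\colon X_n\to\cD$ be the period map of $P$.

\step{2}{The function $\varphi$.}
Choose a finite-dimensional semisimple $\cB_n$-module $\sigma$ such that a loop around a component of $D$ acts nontrivially on $\sigma$ whenever it does so on $\gr^WP$. To find one, note that such a loop acts nontrivially on a simple constituent of $P_\bC$. Simplicity and this nontriviality are open conditions on a $\cB_n$-module. So we can specialize the constituent to a number field, restrict scalars, and sum over the components of $D$.

The group $\sigma(H)$ is discrete, because it lies in the lattice $\sigma(\Lambda)$ of rational matrices. Let $u_\infty$ be the pluriharmonic map of $\sigma_\bC$, and put
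\[\varphi=\varphi_0\circ\Phi+d(u_\infty,o)^2\]
for some point $o$ of the symmetric space. Both terms are psh functions on $X_n$.

\step{3}{The map $(s,\varphi)\colon\Omega\to B\times\bR$ is proper for each component $\Omega$ of the preimage of $B$.}
Up to conjugation, the stabilizer of $\Omega$ lies in the image of $H$. Let $y_m\in\Omega$ be a sequence with $\varphi(y_m)$ bounded, whose image in $\bar X$ converges to a point $\bar y$ over $B$. Then $\Phi(y_m)$ and $u_\infty(y_m)$ stay in compact sets.

If $\bar y\in X$, write $y_m=\gamma_my_m'$ with $y'_m$ convergent in $\Omega$ and $\gamma_m$ in the stabilizer. Since $G_\bR$ acts properly, the $P(\gamma_m)$ are bounded. By Step 1 the $\gamma_m$ take finitely many values, and a subsequence of $y_m$ converges.

Suppose now that $\bar y\in D$. We derive a contradiction. Take coordinates $t$ centered at $\bar y$ with $D=\{t_1\cdots t_k=0\}$, and write $t_j=e^{2\pi iz_j}$. We can write $y_m=\gamma_my'_m$, where $y'_m$ lies in a fixed component over the punctured polydisk and has bounded $\re z_j$. All $\im z_j$ tend to infinity. Let $T_1,\dots,T_k$ be the local monodromies on this component.

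We first use an argument of Griffiths \cite[Proposition 9.11]{Gr}. By the Lipschitz bound, $\sigma(\gamma_mT_j\gamma_m^{-1})$ moves $u_\infty(y_m)$ by a distance tending to zero. Since $\sigma(H)$ is discrete, one of these elements fixes a point. It is unipotent, so it is trivial. Thus $\sigma(T_j)=1$, and $T_j$ acts trivially on $\gr^WP$.

It follows that $\gr^WP$ extends over the polydisk. By admissibility, the operators $N_j=\log P(T_j)$ lie in $W_{-2}\End$, and
\[\Phi=\exp\Big(\sum z_jN_j\Big)\Psi(t),\]
where $\Psi$ is a holomorphic map from the polydisk to $\cD$. The $N_j$ have type $(-1,-1)$ for $\Psi(0)$. Put $N=\sum(\im z_j)N_j$. By Lemma \ref{eta} and $G_\bR$-invariance, $\eta(\Psi(t))+N^{-1,-1}$ is bounded along the sequence. The map $N\mapsto N^{-1,-1}$ is injective on the span of the $N_j$ at $t=0$, and it varies continuously with $t$. So $N$ is bounded.

Dividing by $\sum\im z_j$ and passing to a limit gives $\sum a_jN_j=0$, with real $a_j\ge0$ not all zero. The $N_j$ lie in $\Lambda_\bQ$, and $\Lambda_\bR$ acts faithfully, so the $a_j$ may be taken to be integers. Then $\prod T_j^{a_j}$ is a loop at infinity which is trivial in $\Gamma_n$, a contradiction.

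\step{4}{The connected components of the fibers of $(s,\Phi)$ are compact.}
By Step 3 it suffices to show that $u_\infty$ is constant on them. Let $Z$ be a resolution of an irreducible component of a fiber of $X\to S$. Its fundamental group maps into a conjugate of some $H$. Since $\Lambda_\bR$ acts faithfully on $P$, each simple constituent of $\sigma_\bC|_Z$ is a constituent of $P_\bC|_Z$. Both $\sigma|_Z$ and $\gr^WP|_Z$ are semisimple, so $\sigma_\bC|_Z$ is a summand of a sum of copies of $\gr^WP_\bC|_Z$. By uniqueness of harmonic metrics, $u_\infty$ is constant on every curve germ in $Z$ on which $\Phi$ is constant, as required.

\step{5}{End of the proof.}
By Step 4 and \cite{Ca}, there is a proper holomorphic map $X_n\to Y_n$ onto a normal complex space whose fibers are the connected components of the fibers of $(s,\Phi)$. The map $(s,\Phi)$ descends to $Y_n$ and has discrete fibers there. Continuous psh functions descend as well, locally on $Y_n$. Condition (1) of Proposition \ref{stein} holds by Theorem \ref{KZ} and Step 3. By Lemma \ref{exhaust}, condition (2) holds with
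\[\nu=\nu_{s(y)}\circ s+\epsilon|\Phi-\Phi(y)|^2\]
in local coordinates on $\cD$. So $Y_n$ is Stein, and $X_n$ is holomorphically convex. This holds for all $n\ge n_0$, say.

Let $\Theta_n\subset TX$ be the set of tangent vectors killed by $ds$ and by $d\Phi$. It is Zariski closed, because the Hodge filtration of $P$ is algebraic. So $\bigcap_{n_0\le m\le n}\Theta_m$ is independent of $n$ for large $n$. For such an $n$, let $Z\subset X_n$ be a compact connected analytic set. It maps to a point of $Y_m$ for $n_0\le m\le n$. Hence its image in $X$ is tangent to $\Theta_m$ for all $m\ge n_0$. By Step 4, the preimage of this image in $X_m$ has compact components. So $\pi_1(Z)$ has finite image in $\Gamma_m$.\qed

\section{Proof of Theorem \ref{smooth} and Theorem \ref{main}}\label{sec:proofs}

It remains to remove the condition on the local monodromy, and to construct the partial compactification.

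\subsection{Proof of Theorem \ref{smooth}}
The next lemma is the theorem of Esnault--Kerz \cite{EK}. We give a version of their argument, since we need it for the quotient $\Gamma$.

\begin{lem}\label{EK}
Every irreducible component of $\Hom(\Gamma,\GL_r)_\bC$ contains a representation with quasiunipotent local monodromy.
\end{lem}
\begin{proof}
By Galois conjugation it suffices to treat a $\bQ$-irreducible component $\Sigma$. Let $T_1,\dots,T_k$ be loops around the components of $D$. Let $c\colon\Sigma\to(\Sym^r\bG_m)^k$ record their eigenvalues, and let $Y$ be the closure of its image. Choose a point $\bar\rho$ of the closure of $\Sigma$, over a finite field $\mathbb F$ of characteristic $\ell$, at which $\Hom(\Gamma,\GL_r)_{\mathrm{red}}$ is smooth over $\bZ$. Its lifts to $W(\mathbb F)$ are Zariski dense in $\Sigma$, and they extend to the profinite completion $\hat\Gamma$.

The data of Setup \ref{setup} are defined over a finitely generated field. Its Galois group acts on $\hat\Gamma$ and raises each $T_j$, up to conjugacy, to the power given by the cyclotomic character. An open subgroup fixes $\bar\rho$ and so permutes its lifts. This subgroup has open cyclotomic image. It therefore contains an element whose cyclotomic character is $1$ away from $\ell$, and is an integer $q>1$ at $\ell$, with $q\equiv1$ modulo $|\GL_r(\mathbb F)|$. On the lifts of $\bar\rho$, this element raises the eigenvalues of the $T_j$ to the $q$th power.

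So $Y$ is stable under the $q$th power map, and some component of its preimage in $\bG_m^{rk}$ is periodic. A periodic irreducible subvariety of a torus is a torsion coset \cite[Lemme 10]{Hi}. Hence torsion points are dense in a component of $Y$, and the constructible set $c(\Sigma)$ contains one.
\end{proof}

Let $\Sigma$ be a reduced irreducible component through $\rho$, and let $\rho_1\in\Sigma$ have quasiunipotent local monodromy. Passing to a finite index subgroup of $\Gamma$ preserves Setup \ref{setup}, the space $\tilde X$ and the hypothesis on $\rho$. So we may assume that $\rho_1(\Gamma)$ is neat, and then $\rho_1$ has unipotent local monodromy. The same is true of the representations
\[\rho_k\colon\Gamma\to\GL_r(\cO_{\Sigma,\rho_1}/\mathfrak m^k),\]
which are iterated extensions of $\rho_1$. Since $\Sigma$ is integral, $\bigcap_k\ker\rho_k\subset\ker\rho$. In particular Theorem \ref{unip} applies.

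Take $n\ge r$ large, and let $Z$ be a fiber of $X_n\to Y_n$. The group $\pi_1(Z)$ is killed by $\rho_1$, so its image under $\rho_k$ is unipotent. This image is finite by Theorem \ref{unip}, hence trivial. Thus $\rho$ is trivial on every fiber and descends to a local system on $Y_n$. The cover $Y'$ of $Y_n$ trivializing it is Stein \cite{St}. Then $X_n\times_{Y_n}Y'$ is holomorphically convex, and it equals $\tilde X/N$ for $N=\ker\rho\cap\ker(\Gamma\to\Gamma_n)$.\qed

\subsection{A lemma on blow-ups}\label{sec:blowup}
From now on $X$ is a connected normal algebraic space. Let $\mu\colon X'\to X$ be a resolution with $X'$ quasiprojective, and let $\bar X'$ be a projective compactification of $X'$. Normal compactifications $\bar X$ of $X$ exist \cite{CLO}, and any two are dominated by a third. For each one, let $G\subset\bar X'\times\bar X$ be the closure of the graph of $\mu$.

\begin{lem}\label{blowup}
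One can choose $\bar X$ so that whenever $(a,x)$ and $(b,x)$ lie in $G$, the pair $(a,b)$ lies in the closure of $X'\times_XX'$ in $\bar X'\times\bar X'$.
\end{lem}
\begin{proof}
The pairs $(a,b)$ in question form a closed set, which shrinks as $\bar X$ is blown up. By noetherianity we may fix $(a,b)$ and assume that
\[K(\bar X)=\{x\in\bar X:(a,x),(b,x)\in G\}\]
is nonempty for every $\bar X$. Let $Z\subset X$ be a minimal closed subset whose closure $\bar Z$ meets $K(\bar X)$ for every $\bar X$. It is irreducible. Let $Z^\circ\subset Z$ be a dense open set over which $\mu^{-1}Z$ is flat, and let $c\colon Z^\circ\to\operatorname{Hilb}(\bar X')$ be the classifying map.

By minimality there is a compactification $\bar X_0$ in which the closure of $Z\setminus Z^\circ$ misses $K(\bar X_0)$. Outside this closure, the indeterminacy of $c$ on $\bar Z$ lies in the boundary. After blowing up in the boundary \cite[I.5.7]{RG}, we may assume that $c$ extends to a neighborhood of $\bar Z\cap K(\bar X_0)$ in $\bar Z$. We may also assume that the boundary is defined by an invertible ideal $\ft$.

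Let $\mathcal I$ be the ideal of $\bar Z$ in $\bar X_0$, and let $\mathcal J$ be the ideal of the closure of $\mu^{-1}Z$ in $G_0$. Then $\ft^k\mathcal J\subset\mathcal I\cO_{G_0}$ for some $k$. Let $\bar X$ be the normalized blow-up of $\mathcal I+\ft^k$. Along the closure of $Z$ in $\bar X$, this ideal is generated by $\ft^k$, since $\mathcal I$ vanishes on $Z$ and $\ft$ does not. So $\ft^{-k}\mathcal I$ is an ideal there, and it vanishes on the closure of $Z$. Therefore $\mathcal J$ vanishes on the part of $G$ lying over this closure.

Pick a point of $K(\bar X)$ in the closure of $Z$, and let $x_0$ be its image in $\bar X_0$. We have shown that $(a,x_0)$ and $(b,x_0)$ lie in the closure of $\mu^{-1}Z$. So $a$ and $b$ lie on the subscheme $c(x_0)$. The fiber square of a flat family is flat, so $(a,b)$ is a limit of pairs lying on the same fiber of $\mu$ over $Z^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
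Let $\rho$ be a representation of $\pi_1(X)$ with finite kernel. On any space carrying this local system, we call the cover with group $\operatorname{im}\rho$ the $\rho$-cover. In the first two steps we assume that $\operatorname{im}\rho$ is torsion-free.

\step{1}{A partial compactification of the resolution.}
Choose $\bar X'$ smooth with simple normal crossing boundary. Each cone of its cone complex spans a local fundamental group, and the kernel of $\rho$ cuts out a rational subcone. As in \cite{Br}, a regular projective subdivision arranges that all these subcones are faces. Let $D$ be the union of the boundary components around which $\rho$ is nontrivial, and put $X^\sharp=\bar X'\setminus D$. Then $\rho$ extends to $X^\sharp$. Every loop at infinity of $X^\sharp$ has nontrivial image, hence image of infinite order.

The kernel of the surjection $\pi_1(X')\to\pi_1(X)$ is normally generated by finitely many loops in fibers of $\mu$. By the Lefschetz theorem on resolutions of these fibers, the loops come from curves $C_\nu$ as in Setup \ref{setup}, mapping into the fibers. The resulting quotient $\Gamma$ of $\pi_1(X^\sharp)$ is a quotient of $\pi_1(X)$ through which $\rho$ factors. So $\rho$ has finite kernel on $\Gamma$.

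By Theorem \ref{smooth}, a finite \'etale cover of the $\rho$-cover of $X^\sharp$ is holomorphically convex. Hence so is the $\rho$-cover. Let $\tilde Y$ be its Cartan--Remmert reduction. The torsion-free group $\operatorname{im}\rho$ acts properly on $\tilde Y$, hence freely. We obtain a proper holomorphic map $h\colon X^\sharp\to Y=\tilde Y/\operatorname{im}\rho$. It contracts the fibers of $\mu$, since they lift to compact connected subsets of the $\rho$-cover.

\step{2}{A partial compactification of $X$.}
Take $\bar X$ as in Lemma \ref{blowup}. Suppose $(a,x),(b,x)\in G$ with $a\in X^\sharp$. Then $(a,b)$ is a limit of pairs with the same image under $h$. Since $h$ is proper, $b\in X^\sharp$ and $h(b)=h(a)$.

It follows that $G^+=G\cap(X^\sharp\times\bar X)$ is the preimage of a Zariski open set $X^+\subset\bar X$ containing $X$. The proper map $G^+\to Y$ is constant on the fibers of $G^+\to X^+$. By normality it descends to a proper holomorphic map $X^+\to Y$. So $\rho$ extends to $X^+$, and its $\rho$-cover $X^+\times_Y\tilde Y$ is holomorphically convex.

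\step{3}{The general case.}
By Selberg's lemma there is a finite Galois \'etale cover $X_1\to X$, with group $F$, on which $\rho$ has torsion-free image. Let $X_1\subset X_1^+$ be given by Step 2. Let $X_2$ be the normalization of the closure of $X_1$ in $(X_1^+)^F$, embedded by $y\mapsto(fy)_{f\in F}$. This is an $F$-equivariant partial compactification of $X_1$ to which $\rho$ extends. The group $\ker\rho\cap\pi_1(X_1)$ is normal in $\pi_1(X)$, so the $\rho$-cover of $X_2$ is finite over a power of the $\rho$-cover of $X_1^+$. It is therefore holomorphically convex.

Put $\mathcal X=[X_2/F]$. By normality $\pi_1(X_1)\to\pi_1(X_2)$ is surjective, and its kernel lies in $\ker\rho$. So $\pi_1(X)\to\pi_1(\mathcal X)$ is surjective with finite kernel. The universal cover of $\mathcal X$ is that of $X_2$. It is finite over the $\rho$-cover, hence holomorphically convex.

Finally, the universal cover of $X$ is a finite \'etale cover of a dense Zariski open subset of this space. By the Grauert--Remmert extension theorem it extends to a finite normal cover of the whole space, which is again holomorphically convex.\qed

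\end{document}
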